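\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CC}{{\overline{\C}}}
\newcommand{\K}{{\hat K}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Jk}{{J_{\ker}}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cantor families of quasicircles]{Cantor families of quasicircles in Julia sets of rational semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stankewitz and Sumi proved that if a postcritically bounded polynomial semigroup has disconnected Julia set, then Fatou components of certain types are separated by a Cantor family of uniform quasicircles lying in the Julia set. We obtain this conclusion for every rational semigroup with empty kernel Julia set and every pair of Fatou components which the semigroup does not synchronize. Nothing is assumed about the postcritical set, the connectedness of the Julia set, or the type of the components, and neither of the two remaining hypotheses can be dropped. In the original class we determine exactly when the family can be taken to be the Julia set of a two-generator subsemigroup, and we separate every pair of Fatou components not joined by a continuum that no element's Julia set cuts.
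\end{abstract}

\maketitle

\section{Introduction}

When a single polynomial is iterated, the basin of infinity touches every bounded Fatou component. If instead the map is chosen afresh from a family at each step, then the regions where all orbits are stable shrink, and they may be held apart by a thick layer of unstable points. This paper concerns the geometry of that layer. The natural language is that of semigroups, whose dynamics goes back to Hinkkanen and Martin~\cite{HM}.

\begin{definition}
A \textbf{rational semigroup} $G$ is a semigroup, under composition, of non-constant rational maps of the sphere $\CC$. Its \textbf{Fatou set} $F(G)$ is the largest open set on which $G$ is normal, and its \textbf{Julia set} is $J(G)=\CC\setminus F(G)$. Its \textbf{postcritical set} $P(G)$ is the closure of the set of critical values of its elements, and $G$ is \textbf{hyperbolic} if $P(G)\subset F(G)$.
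\end{definition}

We write $hg$ for $h\circ g$ and $\langle h_1,\dots,h_m\rangle$ for the semigroup generated by $h_1,\dots,h_m$. Every $g\in G$ satisfies $g(F(G))\subset F(G)$ and $g^{-1}(J(G))\subset J(G)$; see~\cite{HM}.

\begin{definition}
By a \textbf{polynomial semigroup} we mean one whose elements are polynomials of degree at least two. For such a $G$ let $\K(G)$ be the set of points whose $G$-orbit is bounded in $\C$. If $\infty\in F(G)$, let $F_\infty(G)$ be the Fatou component containing $\infty$. The Julia set and the filled-in Julia set of one polynomial $g$ are denoted by $J(g)$ and $K(g)$. Let $\G$ be the class of polynomial semigroups for which $P(G)\setminus\{\infty\}$ is bounded, and let $\G_{dis}$ consist of those $G\in\G$ with $J(G)$ disconnected.
\end{definition}

A closed set \emph{separates} two sets if they are contained in different components of its complement.

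\begin{definition}
A \textbf{Cantor family of quasicircles} is a family of pairwise disjoint $K$-quasicircles $\Gamma_x$, $x\in\{0,1\}^{\N}$, with $K$ independent of $x$, such that $x\mapsto\Gamma_x$ is continuous in the Hausdorff metric and $\Gamma_y$ separates $\Gamma_x$ from $\Gamma_z$ whenever $x<y<z$ lexicographically. The family \emph{separates} two sets if each $\Gamma_x$ does.
\end{definition}

Such families were introduced into this subject by Sumi~\cite{Su2}, who showed that they are dense in $J(G)$ for $G\in\G_{dis}$. Our starting point is the main theorem of Stankewitz and Sumi.

\begin{theorem}[\cite{SS}, Theorem 1.16]\label{SS}
Let $G\in\G_{dis}$ and let $A$ be a doubly connected component of $F(G)$. Let $B$ be another such component, or $F_\infty(G)$, or $\K(G)$. Then $G$ has two elements which generate a hyperbolic semigroup whose Julia set is the union of a Cantor family of quasicircles separating $\overline A$ from $\overline B$. The Julia sets of the two elements are two distinct curves of the family.
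\end{theorem}

The proofs in \cite{SS,Su2} need control of all critical orbits, and they need two elements of $G$ with disjoint nested Julia sets. We know of no extension beyond $\G_{dis}$. Our aim is to show that the separation has a more general cause, expressed by the following notion of Sumi~\cite{Su3}.

\begin{definition}
The \textbf{kernel Julia set} of $G$ is $\Jk(G)=\bigcap_{g\in G}g^{-1}(J(G))$.
\end{definition}

So $\Jk(G)=\emptyset$ says that each point is mapped into $F(G)$ by some element of $G$. This holds for every $G\in\G_{dis}$ (see \cite{Su5} and Section~\ref{pf-poly}). It is also the typical situation for polynomials: it holds for the semigroup generated by the support of $\tau$, for an open and dense set of compactly supported probability measures $\tau$ on the polynomials of degree at least two~\cite{Su4}.

\begin{definition}
Two components $A$ and $B$ of $F(G)$ \textbf{synchronize} if for every $g\in G$ there is $h\in G$ such that $hg(A)$ and $hg(B)$ lie in the same component of $F(G)$.
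\end{definition}

For instance, two distinct forward invariant components do not synchronize. We can now state the main result.

\begin{theorem}\label{main}
Let $G$ be a rational semigroup, possibly infinitely generated, with $\Jk(G)=\emptyset$. If two components $A$ and $B$ of $F(G)$ do not synchronize, then $\overline A$ and $\overline B$ are disjoint and are separated by a Cantor family of quasicircles contained in $J(G)$.
\end{theorem}

\begin{corollary}\label{poly}
Let $G$ be a polynomial semigroup with $\Jk(G)=\emptyset$, and let $A$ and $B$ be components of $F(G)$. The conclusion of Theorem~\ref{main} holds if for some $g\in G$ either
\begin{enumerate}
\item $g(A)\subset\K(G)$ and $g(B)\not\subset\K(G)$, or
\item $G\in\G$, $A\subset K(g)$ and $B\cap K(g)=\emptyset$.
\end{enumerate}
\end{corollary}

The first example shows that the curves in Theorem~\ref{main} cannot, in general, be obtained as in Theorem~\ref{SS}.

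\begin{example}\label{ex-conn}
Let $G=\langle z^3,z^3+c\rangle$ with $0<c\le1/10$. The disk $|z|<0.94$ is forward invariant and contains the finite critical values, so $G\in\G$ and $0,\infty\in F(G)$. The set $\Jk(G)$ is forward invariant, and so it lies on the unit circle. If it contained $\zeta$, then $|\zeta^3|=|\zeta^3+c|=1$, so $\operatorname{Re}\zeta^3=t:=-c/2$. Likewise $\operatorname{Re}\zeta^9=t$. This gives $4t^3-3t=t$, which is false. Hence $\Jk(G)=\emptyset$, and a Cantor family of quasicircles in $J(G)$ separates $0$ from $\infty$.

However, every $g\in G$ is monic, so $K(g)$ is a continuum of capacity one containing $0$. Therefore the Julia sets of any two elements meet. Since the Julia set of a semigroup is the closure of the union of those of its elements~\cite{HM}, every subsemigroup of $G$ has connected Julia set. Note also that $J(G)$ has zero area. It is the union of its preimages under the two generators, which gives $\operatorname{area}J(G)\le 6(3\cdot0.94^2)^{-2}\operatorname{area}J(G)$.
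\end{example}

\begin{example}
The semigroup $G=\langle z^3,z^3+3z^2\rangle$ is not in $\G$, since the critical value $4$ escapes. Again $0,\infty\in F(G)$ and $\Jk(G)$ lies on the unit circle, where $|z^3+3z^2|\ge2$. So $\Jk(G)=\emptyset$, and Theorem~\ref{main} separates $0$ from $\infty$.
\end{example}

Neither hypothesis of Theorem~\ref{main} can be omitted.

\begin{example}\label{ex-sharp}
For $G=\langle z^2,(z^2+z^3)/2\rangle$, the unit disk and $F_\infty(G)\supset(1,\infty)$ are invariant Fatou components whose closures meet at $1$. Here $\Jk(G)$ is the single point $1$.

The semigroup $G=\langle z^4-2z^2,z^4/64\rangle$ belongs to $\G_{dis}$ (see \cite[Figure 1]{SS}), so $\Jk(G)=\emptyset$. The second generator maps $K(z^2-1)=K(z^4-2z^2)$ into itself, so this set is $\K(G)$. The Fatou components containing $0$ and $-1$ therefore touch.
\end{example}

In the class $\G_{dis}$ we can say more, also about pairs which synchronize. Let us say that $J(g)$ \textbf{cuts} a set if the set meets both $\Int K(g)$ and $\CC\setminus K(g)$.

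\begin{theorem}\label{dis}
Let $G\in\G_{dis}$, and let each of $A$ and $B$ be a component of $F(G)$ or the set $\K(G)$.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item For some $g\in G$, one of $A,B$ lies in $K(g)$ and the other is disjoint from $K(g)$.
\item There are $\alpha_0,\alpha_1\in G$, a Cantor set $E\subset(0,\infty)$ and a quasiconformal homeomorphism $\phi$ of $\CC$ such that $\langle\alpha_0,\alpha_1\rangle$ is hyperbolic, its Julia set is $\phi(\{z:|z|\in E\})$, and each curve $\phi(\{|z|=t\})$, $t\in E$, separates $\overline A$ from $\overline B$.
\end{enumerate}
\item Suppose that $A$ and $B$ are Fatou components, and that every continuum containing $A\cup B$ is cut by $J(g)$ for some $g\in G$. Then $\overline A$ and $\overline B$ are separated by a Cantor family of quasicircles contained in $J(G)$.
\end{enumerate}
\end{theorem}

\begin{remark}
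Part (1) gives the exact range of validity of the conclusion of Theorem~\ref{SS}, and one map $\phi$ straightens all the curves at once. The hypothesis of part (2) cannot be dropped, by Example~\ref{ex-sharp}. We do not claim that it, or the hypothesis of Theorem~\ref{main}, is necessary for each individual pair. Two questions which we could not settle are stated at the end of the paper.
\end{remark}

Several ingredients come from earlier work. Sumi~\cite{Su3} proved that an empty kernel Julia set makes the probabilities of tending to the attractors continuous. This already keeps apart the closures of components on which these probabilities differ; what is new here is the quasicircles. Synchronization is the stability relation of automata theory~\cite{CKK}, and Lemma~\ref{reduce} adapts an argument familiar there. Lemma~\ref{annuli} is the standard pullback argument for Cantor sets of circles (compare \cite{HP,QYY}). The construction of quasi-arcs one scale at a time is due to Tukia~\cite{Tu} and Mackay~\cite{Ma1}, and Mackay~\cite{Ma2} found Cantor families of quasi-arcs in complete, doubling, annularly linearly connected spaces. Our Julia sets need not even be connected, and we need closed separating curves. Proposition~\ref{cells} is a planar counterpart of these results, with a different proof.

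Section~\ref{tools} contains two ways of producing Cantor families, one from nested annuli and one from small cells. In Section~\ref{pf-main} we show that one of the two always applies, and so prove Theorem~\ref{main}. Corollary~\ref{poly} and Theorem~\ref{dis} are proved in Section~\ref{pf-poly}.

\section{Background and Tools}\label{tools}

\noindent\textbf{Notation:} $D(X,r)$ is the open Euclidean $r$-neighborhood of a point or set $X$, and $CV(g)$ is the set of critical values of $g$. The \emph{sides} of a closed annulus are the two components of its complement. A curve or annulus inside it is \emph{essential} if it separates the sides.
\medskip

We use the following classical facts; see \cite{Ne,Na}.
\begin{enumerate}
\item[(T1)] (Janiszewski) If two closed subsets of $\CC$ have connected or empty intersection, and neither separates $z$ from $z'$, then neither does their union.
\item[(T2)] If a compact set separates two points, then each of its neighborhoods contains a smooth Jordan curve separating them. Two components of a compact set are separated by a smooth Jordan curve disjoint from the set.
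\item[(T3)] If $\tau$ is a continuous real function on a continuum $C$ and $[a,b]\subset\tau(C)$, then $\tau(C_0)=[a,b]$ for some subcontinuum $C_0$.
\item[(T4)] A bounded, simply connected, uniformly locally connected plane domain is a Jordan domain.
\end{enumerate}
We also use Ahlfors' criterion~\cite{Ah}. Jordan curves are quasicircles with uniform dilatation if and only if any two points on one of them bound a subarc whose diameter is at most a fixed multiple of their distance. The metric is the chordal one, or the Euclidean one for curves in a fixed bounded set. It suffices to check pairs closer than some fixed distance.

\begin{lemma}\label{pullback}
Let $f$ be a non-constant rational map and let $C,C'$ be continua. If a Cantor family of quasicircles $\{\Gamma_x\}$ separates $f(C)$ from $f(C')$, then $f^{-1}(\bigcup_x\Gamma_x)$ contains a Cantor family of quasicircles separating $C$ from $C'$.
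\end{lemma}

\begin{proof}
For a finite binary word $v$, let $N_v$ be the closed annulus bounded by $\Gamma_{v00\dots}$ and $\Gamma_{v11\dots}$. Distinct words of equal length give disjoint annuli, so some $N_v$ misses $CV(f)$. The set $f^{-1}(N_v)$ separates $C$ from $C'$, and by (T1) so does one of its components $N$. As $f:N\to N_v$ is a covering, the sets $N\cap f^{-1}(\Gamma_{vx})$ are nested essential Jordan curves in $N$ which depend continuously on $x$. Ahlfors' condition lifts to them because $f$ is uniformly locally bi-Lipschitz near $N$.
\end{proof}

\begin{lemma}\label{annuli}
Let $V\subset\C$ be a closed annulus with smooth boundary. For $s=0,1$ let $u_s$ be a rational map with no critical values in $V$, and let $V_s$ be a component of $u_s^{-1}(V)$. Suppose that $V_0$ and $V_1$ are disjoint essential annuli in $\Int V$. Let $\Lambda$ be the set of points which never leave $V_0\cup V_1$ under the map equal to $u_s$ on $V_s$. Then $\Lambda\subset J(\langle u_0,u_1\rangle)$, and $\Lambda=\phi(\{z:|z|\in E\})$ for a Cantor set $E\subset(0,\infty)$ and a quasiconformal homeomorphism $\phi$ of $\CC$. The curves $\phi(\{|z|=t\})$, $t\in E$, are essential in $V$.
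\end{lemma}

\begin{proof}
The map uniformly expands the hyperbolic metric of $\Int V$, so $\Lambda$ lies in the Julia set. Let $d_s$ be the signed degree of $u_s$ on core curves. Gr\"otzsch's inequality gives $1/|d_0|+1/|d_1|<1$. Hence a round annulus $W$ about $0$ contains in its interior disjoint concentric annuli $W_0,W_1$, in the same order as $V_0,V_1$, which are mapped onto $W$ by monomials $m_s=c_sz^{d_s}$.

Take an orientation-preserving diffeomorphism $\phi_0$ of $\CC$ with $\phi_0(W)=V$ which sends inner side to inner side. Lift it to diffeomorphisms $\psi_s:W_s\to V_s$ with $u_s\psi_s=\phi_0m_s$. Choose a quasiconformal $\phi_1$ equal to $\phi_0$ off $W$ and to $\psi_s$ on $W_s$. After inserting Dehn twists between $W_0$ and $W_1$, we may assume that $\phi_1|_W$ is isotopic to $\phi_0|_W$ relative to $\partial W$.

If $\phi_n$ has this isotopy property, then by lifting the isotopy we get a lift of $\phi_n|_W$ to $W_s$ which agrees with $\psi_s$ on $\partial W_s$. Let $\phi_{n+1}$ be this lift on $W_s$, and $\phi_1$ elsewhere. It has the isotopy property again. Lifting does not change dilatation, so a subsequence of $(\phi_n)$ converges to a quasiconformal map $\phi$. For $l\le n$, the map $\phi_n$ sends the $l$-th preimage of $W$ in the model onto the $l$-th preimage of $V$. So $\phi$ does this for all $l$, and the lemma follows.
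\end{proof}

The second construction involves no dynamics. We repeatedly shave a thin layer off one or the other side of a separating set, at rapidly decreasing scales. Shaving a side makes it well connected at that scale, and the later steps are too small to undo this.

\begin{proposition}\label{cells}
Let $J\subset\C$ be compact and $0<\kappa<1$. Let $X_r\subset J$, $r>0$, be sets with $X_r\subset X_s$ for $s<r$. Suppose that for every $r>0$ and $z\in X_r$ there is a continuum $Q$, called a cell, such that
\begin{equation}\label{cell}
D(z,\kappa r)\subset Q\subset D(z,r),\qquad \partial Q\subset X_{\kappa r}.
\end{equation}
Let $C,C'\subset\CC$ be continua, and let $\Omega\supset C$ be a domain with $\overline\Omega\cap C'=\emptyset$ and $\partial\Omega\subset X_r$ for some $r$. Then $J$ contains a Cantor family of quasicircles separating $C$ from $C'$.
\end{proposition}

\begin{proof}
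\emph{Step 1: Erosion.} We construct partitions of $\CC$ into two connected sets $S_n\supset C$ and $S_n'\supset C'$, one of them open, with common boundary $L_n$. Let $S_0'$ be the component of $\CC\setminus\overline\Omega$ containing $C'$. Choose $r_0$ so small that $L_0\subset X_{r_0}$ and $D(L_0,2r_0)$ misses $C\cup C'$. Put $r_n=r_0(\kappa/100)^n$, so that $\sum_{j>n}r_j\le\kappa r_n/50$.

Suppose that $L_n\subset X_{r_n}$. Cover $L_n$ by finitely many disks of radius $\kappa r_n/2$ with centers on $L_n$. Let $N_n$ be the union of the cells given by \eqref{cell} for these centers, with $r=r_n$. Then
\[
D(L_n,\kappa r_n/2)\subset N_n\subset D(L_n,r_n),
\]
and each cell meets both $S_n$ and $S_n'$. To \emph{erode $S$} at step $n$ is to let $S_{n+1}$ be the component containing $C$ of the complement of the continuum $\overline{S_n'}\cup N_n$. Its complement $S_{n+1}'$ is then connected. To \emph{erode $S'$} is to do the same with the two sides exchanged.

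In either case $L_{n+1}\subset\partial N_n\subset X_{r_{n+1}}$. Moreover $L_l\subset D(L_n,2r_n)$ for $l\ge n$, and all the $N_n$ lie in $D(L_0,2r_0)$. So the process can be continued with any sequence of choices.

If $S'$ is eroded at step $n$, then $L_{n+1}$ has distance at least $\kappa r_n/2$ from $\overline{S_n}$. Hence all later $L_l$ miss the connected set $\overline{S_n}\supset C$. Thus
\begin{equation}\label{nest}
\overline{S_n}\subset\Int S_l\quad\text{for all $l>n$, if $S'$ is eroded at step $n$.}
\end{equation}
This, and everything in Step 2, also holds with the sides exchanged.

\emph{Step 2: Local connectivity.} We first claim that if $S$ is eroded at step $n$, and $z,z'\in S_{n+1}$ lie in a continuum $\beta\subset S_n\cap\C$, then they are joined by an arc in $S_{n+1}\cap D(\beta,3r_n)$.

There is a continuum $Y\subset S_n'$ which contains $\overline{S_n'}\setminus\Int N_n$ and meets every cell. Indeed, if $S_n'$ is closed we take $Y=S_n'$, and otherwise we use that a compact subset of a domain lies in a subcontinuum of it. Let $F=\CC\setminus D(\beta,3r_n)$, and let $Y_1$ be the union of $Y$ and the cells which meet $F$. The closed sets $Y\cup N_n=\overline{S_n'}\cup N_n$ and $Y_1\cup F$ intersect in the continuum $Y_1$. The first does not separate $z$ from $z'$, because both points lie in $S_{n+1}$. The second does not, because it misses $\beta$. The claim follows from (T1).

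Call a set $S$ \emph{$(d,e)$-connected} if any $z,z'\in S\cap\C$ with $|z-z'|\le d$ lie in a continuum in $S$ which stays within distance $e$ of the segment $[z,z']$.

(a) \emph{If $S$ is eroded at step $n$, then $S_{n+1}$ is $(\kappa r_n/4,3r_n)$-connected.} Indeed, $S_{n+1}$ has distance at least $\kappa r_n/2$ from $S_n'$, so the claim applies to $\beta=[z,z']$.

(b) \emph{If $S_n$ is $(d+4r_n,e)$-connected, then $S_{n+1}$ is $(d,e+3r_n)$-connected.} If $S$ is eroded, this follows from the claim. Suppose that $S'$ is eroded. Then $S_{n+1}$ is the union of $\overline{S_n}\cup N_n$ and some of its complementary components. Let $z,z'\in S_{n+1}$ with $|z-z'|\le d$. If $[z,z']$ misses $\overline{S_n}\cup N_n$, it lies in $S_{n+1}$. Otherwise let $p,p'$ be its first and last points in that set, so that $[z,p]$ and $[p',z']$ lie in $S_{n+1}$. Each of $p,p'$ lies in $S_n$ or in a cell, and a cell meets $S_n$ and has diameter at most $2r_n$. So $p,p'$ are joined in $S_{n+1}$, within distance $2r_n$, to points $q,q'\in S_n$. Now apply the hypothesis to $q,q'$.

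Combining (a) and (b) and summing the errors, we get
\begin{equation}\label{lc}
S_l\text{ is $(\kappa r_n/8,4r_n)$-connected for all $l>n$, if $S$ is eroded at step $n$.}
\end{equation}

\emph{Step 3: The limit curves.} Let $x=(x_0,x_1,\dots)\in\{0,1\}^{\N}$. At steps $2i$ and $2i+1$, erode $S$ and then $S'$ if $x_i=0$, and erode $S'$ and then $S$ if $x_i=1$. The cells are to be chosen depending only on the preceding steps. Let $\Omega_x$ be the union of the $\overline{S_n}$ over the steps at which $S'$ is eroded, and define $\Omega_x'$ symmetrically. By \eqref{nest} these are disjoint domains, containing $C$ and $C'$ respectively. Each is simply connected, since its complement is a decreasing intersection of continua. Put
\[
\Gamma_x=\bigcap_n\overline{D(L_n,2r_n)}\subset J.
\]
Each of $\Omega_x,\Omega_x'$ contains infinitely many $L_n$, so $\Gamma_x\subset\partial\Omega_x\cap\partial\Omega_x'$. Conversely, any neighborhood of a point of $\partial\Omega_x$ or $\partial\Omega_x'$ meets infinitely many $L_l$, so that point lies in $\Gamma_x$. Thus $\Gamma_x=\partial\Omega_x=\partial\Omega_x'$.

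Each side is eroded at least once in any three consecutive steps. So \eqref{lc} gives $\lambda=\lambda(\kappa)\ge1$ such that any two points $z,z'$ of $\Omega_x$ with $|z-z'|\le\kappa r_1/8$ lie in a continuum in $\Omega_x$ of diameter at most $\lambda|z-z'|$. The same holds for $\Omega_x'$. One of the two domains is bounded. By (T4), $\Gamma_x$ is a Jordan curve, and $\Omega_x,\Omega_x'$ are its complementary components.

Let $p,q\in\Gamma_x$ with $0<|p-q|<\kappa r_1/8$, and let $D$ be the closed disk of radius $\lambda|p-q|$ about $p$. Taking Hausdorff limits, we see that $p,q$ are joined by a continuum in $\overline{\Omega_x}\cap D$ and by a continuum in $\overline{\Omega_x'}\cap D$. Suppose that both arcs of $\Gamma_x\setminus\{p,q\}$ leave $D$. An arc joining them outside $D$ then contains a crosscut of $\Omega_x$ or $\Omega_x'$ which separates $p$ from $q$ in the closure of that domain. This is a contradiction. So one of the arcs lies in $D$, and Ahlfors' criterion holds uniformly in $x$.

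\emph{Step 4: The family.} Suppose that $x<y$ first differ at the index $i$. They give the same partition at stage $2i$, and $\overline{S_{2i}'}\subset\Omega_x'$ while $\overline{S_{2i}}\subset\Omega_y$. Hence $\overline{\Omega_x}\subset\Omega_y$, so the curves are disjoint and correctly nested. If $x$ and $y$ agree up to and including the index $i$, then each point of $\Gamma_x$ is within $2r_{2i}$ of both $L_{2i}$ and $L_{2i+1}$. One of these sets lies in $\Omega_y$ and the other in $\Omega_y'$, so the point is within $2r_{2i}$ of $\Gamma_y$. This proves continuity.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf-main}

We first pass to finitely many maps and finitely many invariant components.

\begin{lemma}\label{reduce}
Under the hypotheses of Theorem~\ref{main} there are distinct components $U_1,\dots,U_k$ of $F(G)$, $k\ge2$, and maps $f,h_1,\dots,h_m\in G$ such that $f(A)\subset U_1$, $f(B)\subset U_2$, and, with $U=U_1\cup\dots\cup U_k$,
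\begin{equation}\label{setup}
h_j(U_p)\subset U_p\ \text{ for all $j,p$},\qquad \bigcup_j h_j^{-1}(U)=\CC.
\end{equation}
\end{lemma}

\begin{proof}
For a Fatou component $V$ let $gV$ be the component containing $g(V)$. Call a set of components \emph{free} if every $g\in G$ is injective on it. Images of free sets are free. By compactness there are disks $D_1,\dots,D_N$ covering $\CC$ and maps $g_j\in G$ such that $g_j(D_j)$ lies in a Fatou component $V_j$. Two members of a free set cannot meet the same $D_j$, so a free set has at most $N$ members.

Since $A$ and $B$ do not synchronize, there are free sets which contain two distinct members of the form $fA,fB$ with $f\in G$. Let $\mathcal M$ be the family of all such sets of the largest cardinality $k$. Then $G$ acts on $\mathcal M$. Given $\mathcal S\in\mathcal M$, apply $k$ of the maps $g_j$ in turn, the $i$-th being chosen to send the current image of the $i$-th member to some $V_j$. The result consists of images of $V_1,\dots,V_N$ under words of length less than $k$ in $g_1,\dots,g_N$. So a fixed finite set $\mathcal M_0\subset\mathcal M$ meets every orbit $G\mathcal S$.

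Choose $\mathcal S_0\in\mathcal M$ with $\mathcal M_0\cap G\mathcal S_0$ as small as possible, and let $\mathcal S=\{U_1,\dots,U_k\}$ belong to this set. Number its members so that $U_1=fA$ and $U_2=fB$. By minimality, $\mathcal M_0\cap Gg\mathcal S=\mathcal M_0\cap G\mathcal S_0$ for every $g\in G$. So every image of $\mathcal S$ can be mapped back onto $\mathcal S$.

Let $z\in\CC$, and choose $g\in G$ mapping $z$ into a Fatou component $V$. By the maximality of $k$, either $V\in g\mathcal S$ or $g\mathcal S\cup\{V\}$ is not free. In both cases $g'V\in g'g\mathcal S$ for some $g'\in G$. Choose $g''$ with $g''g'g\mathcal S=\mathcal S$. A suitable iterate of $g''g'g$ maps each $U_p$ into itself and maps $z$ into $U$. By compactness, finitely many such maps satisfy \eqref{setup}.
\end{proof}

Until the end of this section we use only that $U_1,\dots,U_k$ are distinct Fatou components satisfying \eqref{setup}. We conjugate so that $\infty\in U_2$; then $\CC\setminus U$ is a compact subset of $\C$. Put $H=\langle h_1,\dots,h_m\rangle$.

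Let $\xi_1,\xi_2,\dots$ be independent and uniformly distributed on $h_1,\dots,h_m$, and put $w_n=\xi_n\cdots\xi_1$. By \eqref{setup},
\begin{equation}\label{tail}
\Prob\big(w_n(z)\notin U\big)\le q^n\quad\text{for all }z\in\CC,\qquad q=1-1/m.
\end{equation}
For $I\subset\{1,\dots,k\}$ let $T_I(z)$ be the probability that $w_n(z)$ eventually lies in $\bigcup_{p\in I}U_p$. This is an increasing limit of lower semicontinuous functions. The same is true of $1-T_I$, which corresponds to the complement of $I$. So $T_I$ is continuous. It is constant on every component of $F(G)$, and it equals $1$ or $0$ on $\overline{U_p}$ according as $p\in I$ or not. These are simple cases of results in~\cite{Su3}.

The next lemma takes the place of postcritical boundedness.

\begin{lemma}\label{good}
There is a finite set $P_0$ with the following property. Put $\Pi=\overline U\cup P_0$, and call $w\in H$ \textbf{good} if $CV(w)\subset\Pi$ and $w(\Pi)\subset\Pi$. Then for every $v\in H$ and every compact $R\subset\CC\setminus\Pi$ there is $u\in H$ such that $w=uv$ is good and $|w'|\ge2$ on $w^{-1}(R)$.
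\end{lemma}

\begin{proof}
Let $Y=\bigcup_jCV(h_j)$, and choose $N$ with $\#Y\cdot q^N/(1-q)<1/2$. Let $P_0$ be the union of $Y$ and its images under words of length less than $N$. We have
\[
CV(w_n)\subset\bigcup_{l=1}^n\xi_n\cdots\xi_{l+1}(Y).
\]
The terms with $n-l<N$ lie in $P_0$. By \eqref{tail}, with probability greater than $1/2$ all the other terms lie in $U$. Also by \eqref{tail}, a given finite set $E$ is mapped into $U$ by $w_n$ with probability tending to one. So for every finite $E$ there is $u\in H$ with $u(E)\subset U$ and $CV(u)\subset U\cup P_0$.

Let $\delta=\dist(R,\Pi)$, and let $E_0$ be a finite $(\delta/8)$-dense subset of $\CC\setminus U$. Take $E=CV(v)\cup v(P_0)\cup v(E_0)$. Then $w=uv$ is good and $w(E_0)\subset U$. If $w(z)\in R$, the branch of $w^{-1}$ on $D(w(z),\delta)$ taking $w(z)$ to $z$ is univalent, and its image misses $U\cup E_0$. By Koebe's theorem this image contains $D(z,\delta/(4|w'(z)|))$. Hence $|w'(z)|\ge2$.
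\end{proof}

Compositions of good maps are good, and a good map is an unbranched covering over $\CC\setminus\Pi$. Each $T_I$ takes only finitely many values on $\Pi$. Applying (T2) to a level set of $T_I$ which misses $\Pi$, we obtain the following fact.
\begin{enumerate}
\item[$(*)$] If $1\notin I$, $0\le a<b$, and $T_I\ge b$ on a continuum $C$, then some smooth Jordan curve in $\{a<T_I<b\}\setminus\Pi$ separates $U_1$ from $C$.
\end{enumerate}

\begin{definition}
Let $R\subset\CC\setminus\Pi$ be a closed annulus with smooth boundary which separates $U_1$ from $U_2$. Put $T=T_I$, where $I$ is the set of $p$ for which $U_p$ lies on the outer side of $R$. Let $t_-$ be the maximum of $T$ on the inner boundary curve, and $t_+$ its minimum on the outer boundary curve. We call $R$ a \textbf{collar} if $t_-<t_+$.
\end{definition}

\begin{lemma}\label{collar}
A collar exists.
\end{lemma}

\begin{proof}
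For a smooth Jordan curve $\gamma\subset\CC\setminus\Pi$ surrounding $U_1$, let $I(\gamma)$ be the set of $p$ with $U_p$ outside $\gamma$. Call $\gamma$ a \emph{barrier} if $T_{I(\gamma)}>0$ on $\gamma$. Barriers exist, by $(*)$ with $I=\{2\}$ and $C=\overline{U_2}$. Choose a barrier $\gamma$ which surrounds as few as possible of the sets $U_p$ and the points of $P_0$.

Apply $(*)$ with $I=I(\gamma)$, $C=\gamma$, $a=0$ and $b=\min_\gamma T_I$. We get a curve $\gamma'$ inside $\gamma$ which surrounds $U_1$ and on which $0<T_I<b$. Since $I(\gamma')\supset I(\gamma)$, it is again a barrier. By minimality the annulus between $\gamma'$ and $\gamma$ misses $\Pi$. It is a collar.
\end{proof}

Fix a collar $R$, with its function $T$ and numbers $t_\pm$.

\begin{definition}
Write $z\sim z'$ if $T(w(z))=T(w(z'))$ for all $w\in H\cup\{\mathrm{id}\}$. A continuum is \textbf{inert} if all its points are equivalent. A \textbf{ring at level $t$} is an inert continuum in $R$ on which $T=t$ and which separates the sides of $R$.
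\end{definition}

The equivalence relation $\sim$ is closed. Closures of Fatou components are inert, and so are the images of inert continua under $H$. Note that $T$ takes no value in $(t_-,t_+)$ on $\partial R$.

\begin{lemma}\label{split}
If $z\not\sim z'$, then some good map $w$ with $|w'|\ge2$ on $w^{-1}(R)$ sends $z$ and $z'$ to opposite sides of $R$.
\end{lemma}

\begin{proof}
Let $T(v_0(z))\ne T(v_0(z'))$. With positive probability, the random orbits of $v_0(z)$ and $v_0(z')$ enter components of $U$ on opposite sides of $R$. So some $v\in H$ maps $z$ and $z'$ into two such components. These are invariant under $H$, so we may apply Lemma~\ref{good} to $v$.
\end{proof}

The conclusion of Lemma~\ref{split} for a given $w$ persists when $z,z'$ are perturbed. So finitely many maps suffice for any compact set of inequivalent pairs. The proof now divides according to whether rings are plentiful.

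\begin{proposition}\label{caseI}
If there are rings at three different levels in $(t_-,t_+)$, then $J(G)$ contains a Cantor family of quasicircles separating $\overline{U_1}$ from $\overline{U_2}$.
\end{proposition}

\begin{proof}
The three rings are disjoint and lie in $\Int R$. Call them $C_0,C_1,C_2$, from the inside out. By (T2) there is an essential closed annulus $V\subset\Int R$ with smooth boundary which contains them in its interior, and whose boundary is so close to $C_0\cup C_2$ that $t_-<T<t_+$ on $\partial V$.

For $s=0,1$ choose a good map $u_s$ which sends a point of $C_s$ and a point of $C_{s+1}$ to opposite sides of $R$. The function $T$ is constant on the continuum $u_s(C_s)$, which therefore cannot meet both $\partial R$ and $\partial V$. As it contains a point outside $R$, it misses $V$. The same holds for $u_s(C_{s+1})$. So these two continua lie on opposite sides of $V$, and $u_s^{-1}(V)$ separates $C_s$ from $C_{s+1}$. By (T1), one component $V_s$ of $u_s^{-1}(V)$ does so. It is an essential annulus in $\Int V$ lying between $C_s$ and $C_{s+1}$. Hence $V_0\cap V_1=\emptyset$, and Lemma~\ref{annuli} applies.
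\end{proof}

\begin{proposition}\label{caseII}
Suppose that $t_-<a<b<t_+$ and that there is no ring at any level in $[a,b]$. Let $C$ be an inert continuum, and let $\sigma$ be a Jordan curve disjoint from the equivalence class containing $C$. If $\sigma$ separates $C$ from a continuum $C'$, then so does a Cantor family of quasicircles contained in $J(G)$.
\end{proposition}

\begin{proof}
\emph{Step 1: An expanding set which blocks $R$.} Let $Y=\{z\in R:a\le T(z)\le b\}$. Choose a finite set $W$ of maps as in Lemma~\ref{split} which suffices for all pairs $z,z'\in Y$ with $T(z)=a$ and $T(z')=b$. Let $Z$ be the set of $z\in Y$ for which there are $u_1,u_2,\dots\in W$ with $u_n\cdots u_1(z)\in Y$ for all $n$. Since $W$ is finite, $Z$ is compact. Along such an orbit the derivatives are at least $2^n$, so $Z\subset J(G)$.

We claim that every continuum $\beta$ which meets both sides of $R$ meets $Z$. Let $\tau$ be $t_-$ on the inner side, $t_+$ on the outer side, and $T$ truncated to $[t_-,t_+]$ on $R$. Then $\tau$ is continuous and $Y=\tau^{-1}([a,b])$. By (T3), $\beta$ contains a continuum $\beta_0\subset Y$ on which $T$ takes both values $a$ and $b$. For some $u_1\in W$ the continuum $u_1(\beta_0)$ meets both sides of $R$. Repeating the argument gives $u_n\in W$ and continua $\beta_n\subset Y\cap u_n(\beta_{n-1})$. The sets
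\[
\{z\in\beta_0: u_l\cdots u_1(z)\in\beta_l\text{ for all }l\le n\}
\]
are non-empty, compact and decreasing. A point of their intersection lies in $\beta\cap Z$.

\emph{Step 2: Enclosures.} Let $C_1$ be an inert continuum or a point, and let $\sigma_1$ be a Jordan curve disjoint from its class. We claim that there is a domain $\Omega\supset C_1$, disjoint from $\sigma_1$, such that
\begin{equation}\label{encl}
\partial\Omega\subset\bigcup_{v\in W'}v^{-1}(Z)\quad\text{for a finite set $W'$ of good maps.}
\end{equation}
Take a connected open $N\supset C_1$ such that no point of $\overline N$ is equivalent to a point of $\sigma_1$. Choose $W'$ by Lemma~\ref{split} for the pairs in $\overline N\times\sigma_1$. By Step 1, every continuum joining $\overline N$ to $\sigma_1$ meets $Z'=\bigcup_{v\in W'}v^{-1}(Z)$. Let $\Omega$ be the component of $\CC\setminus(Z'\setminus N)$ containing $N$. An arc in $\Omega$ from $N$ to $\sigma_1$ would have a subarc from $\partial N$ to $\sigma_1$ missing $N$, and hence missing $Z'$. So $\Omega$ is as claimed.

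\emph{Step 3: Cells of unit size.} Let $y\in Z$, let $[y]$ be its class, and let $C_y$ be the component of $[y]$ containing $y$. Since $T(y)\in[a,b]$, the set $C_y$ lies in $\Int R$ and is not a ring. So some arc disjoint from $C_y$ joins the two sides of $R$. Let $C_y'$ be the union of this arc and $\CC\setminus\Int R$. It is a continuum, and $C_y$ is a component of $[y]\cup C_y'$. By (T2), a Jordan curve disjoint from $[y]$ separates $C_y$ from $C_y'$. This curve bounds a closed disk $\Delta_y\subset R$ containing $y$. Step 2 gives a domain $\Omega_y$ with $y\in\Omega_y\subset\Delta_y$ which satisfies \eqref{encl}.

Keep finitely many $\Omega_y$ which cover $Z$, and let $W_1$ be the union of their sets $W'$. We fix three constants. Let $\epsilon>0$ be such that each disk $D(\zeta,\epsilon)$ with $\zeta\in Z$ lies in one of these $\Omega_y$. Let $L\ge2$ bound $|v'|$ on $v^{-1}(R)$ for all $v\in W\cup W_1$. Finally, every branch $\psi$ on $\Delta_y$ of the inverse of a good map is univalent and finite on a fixed simply connected neighborhood of $\Delta_y$. So Koebe's distortion theorem gives $c\ge1$, independent of $\psi$, with
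\[
|\psi(\eta)-\psi(\zeta)|<c|\psi'(\zeta)|,\qquad|\psi'(\zeta)|\le c|\psi'(\eta)|\qquad(\zeta,\eta\in\Delta_y).
\]

\emph{Step 4: Cells of all sizes.} Define
\[
X_r=\{z: w(z)\in Z\text{ and }|w'(z)|\le1/r\text{ for some good }w\}\subset J(G).
\]
Let $z\in X_r$, with $w$ as in this definition. Following $w$ by suitable elements of $W$ keeps the image of $z$ in $Z$, and each of them multiplies $|w'(z)|\ne0$ by a factor in $[2,L]$. So we can find a good $w$ with $\zeta=w(z)\in Z$ and
\[
c/r\le|w'(z)|\le Lc/r.
\]
Choose $y$ with $D(\zeta,\epsilon)\subset\Omega_y$. Let $\psi$ be the branch of $w^{-1}$ on $\Delta_y$ taking $\zeta$ to $z$, and put $Q=\psi(\overline{\Omega_y})$. Then
\[
D\big(z,\epsilon r/(4Lc)\big)\subset Q\subset D(z,r).
\]
If $z'\in\partial Q$, then $vw(z')\in Z$ for some $v\in W_1$, and $|(vw)'(z')|\le L^2c^2/r$. So \eqref{cell} holds with $\kappa=\min\{\epsilon/(4Lc),1/(Lc)^2\}$.

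Now apply Step 2 to $C$ and $\sigma$. The resulting domain $\Omega\supset C$ has $\overline\Omega\cap C'=\emptyset$, and $\partial\Omega\subset X_r$ for small $r$. Proposition~\ref{cells}, with $J=J(G)$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemmas~\ref{reduce} and~\ref{collar}. If Proposition~\ref{caseI} does not apply, then some interval $[a,b]\subset(t_-,t_+)$ contains no level of a ring. In that case Proposition~\ref{caseII} applies with $C=\overline{U_1}$, $C'=\overline{U_2}$ and $\sigma$ the outer boundary curve of $R$, because $T=0$ on $C$ and $T\ge t_+>0$ on $\sigma$. In both cases a Cantor family of quasicircles in $J(G)$ separates $\overline{U_1}\supset f(\overline A)$ from $\overline{U_2}\supset f(\overline B)$. Since $f^{-1}(J(G))\subset J(G)$, the theorem follows from Lemma~\ref{pullback}.
\end{proof}

\section{Proof of Corollary~\ref{poly} and Theorem~\ref{dis}}\label{pf-poly}

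In this section $G$ is a polynomial semigroup with $\infty\in F(G)$, and we write $\K=\K(G)$ and $F_\infty=F_\infty(G)$. The set $\K$ consists of the points which no element of $G$ maps into $F_\infty$. So it is compact and forward invariant, its interior lies in $F(G)$, and it contains every Fatou component that it meets. If $G\in\G$, then $P(G)\subset\K\cup\{\infty\}$.

\begin{lemma}\label{approach}
If $g\in G\in\G$ and $z\in\Int K(g)$, then $\dist(g^n(z),\K)\to0$.
\end{lemma}

\begin{proof}
The orbit of $z$ tends to an attracting or parabolic cycle, or else it enters a Siegel disk. Such cycles, and the boundaries of Siegel disks, lie in $P(G)$; see~\cite{CG}. By the maximum principle the Siegel disks themselves lie in $\K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{poly}]
All elements fix $\infty$, so $\Jk(G)=\emptyset$ gives $\infty\in F(G)$. In case (1), some $hg$ maps $A$ into $\K$ and $B$ into $F_\infty$. These sets are disjoint and forward invariant, so $A$ and $B$ do not synchronize.

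In case (2), let $z\in A$ and let $p$ be a limit point of $(g^n(z))$. By Lemma~\ref{approach}, $p\in\K$. Choose $h\in G$ with $h(p)\in F(G)$. For suitable large $n$, the map $hg^n$ sends $A$ into the Fatou component of $h(p)$, which lies in $\K$, and sends $B$ into $F_\infty$. So we are in case (1).
\end{proof}

From now on let $G\in\G_{dis}$. We need the following results of Sumi~\cite{Su1} (see also \cite[Theorem 1.20 and Remark 5.4]{SS}). We have $\infty\in F(G)$. There is a component $J_{\min}\supset\partial\K$ of $J(G)$ which is surrounded by a doubly connected Fatou component $A_0$. If $g\in G$ and $J(g)\cap J_{\min}=\emptyset$, then $g(\K)\subset\Int\K$.

Theorem~\ref{SS}, applied to $A_0$ and $F_\infty$, gives hyperbolic maps $\beta_0,\beta_1\in G$ whose Julia sets are disjoint Jordan curves separating $\overline{A_0}$ from $\overline{F_\infty}$. The interior of $K(\beta_s)$ is the basin of an attracting fixed point $p_s\in\K$, and $p_s=\beta_s(p_s)\in\Int\K$. Choose bounded Jordan domains $\Delta,\Delta'$ with smooth boundaries such that
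\[
\K\subset\Delta,\qquad\overline\Delta\subset\Int K(\beta_s),\qquad K(\beta_s)\subset\Delta',\qquad\overline{\Delta'}\cap\overline{F_\infty}=\emptyset\qquad(s=0,1).
\]
Let $U_1\subset\K$ be the Fatou component of $p_0$, let $U_2=F_\infty$, and let $\beta$ be an iterate of $\beta_0$ with $\beta(\overline\Delta)\subset U_1$.

The maps $\beta$ and $\beta g$, $g\in G$, send each of $U_1,U_2$ into itself. Every point of $\CC$ is sent into $U_1\cup U_2$ by one of them. In particular $\Jk(G)=\emptyset$. By Lemma~\ref{approach},
\begin{equation}\label{cut}
\begin{gathered}
z\in\Int K(g)\text{ and }z'\notin K(g)\quad\text{imply}\\
\beta g^n(z)\in U_1\text{ and }\beta g^n(z')\in U_2\text{ for all large }n.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{dis}(1)]
If (b) holds, then the continuum $J(\alpha_0)$ lies in one of the curves. It separates the plane, so it equals that curve, and (a) holds with $g=\alpha_0$.

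Conversely, let $A\subset K(g)$ and $B\cap K(g)=\emptyset$. For large $n$ the map $f=\beta g^n$ sends $A$ into $U_1$ and $B$ into $U_2$. This is clear for $A=\K$, and otherwise follows from \eqref{cut}. Put $V'=\overline{\Delta'}\setminus\Delta$.

If a closed annulus in $\C$ surrounds $\K$, then it surrounds all finite critical values of every element of $G$. So its preimage under any element is again a closed annulus surrounding $\K$. In particular $V=f^{-1}(V')$ is such an annulus, and it separates $\overline A$ from $\overline B$.

Since $V$ misses $p_s$ and $\infty$, the annuli $\beta_s^{-l}(V)$ lie in any given neighborhood of $J(\beta_s)$ for large $l$. So for large $l$ the two annuli $\beta_0^{-l}(V)$ and $\beta_1^{-l}(V)$ are disjoint and lie in $\Int V'$. Put $\alpha_s=\beta_s^lf$. Then the sets $\alpha_s^{-1}(V)$ are disjoint essential annuli in $\Int V$, and Lemma~\ref{annuli} applies. Its set $\Lambda$ is closed, infinite and backward invariant under $\alpha_0$ and $\alpha_1$. By Montel's theorem it is the whole Julia set of $\langle\alpha_0,\alpha_1\rangle$. This semigroup is hyperbolic because $P(G)$ misses $V$.
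\end{proof}

\begin{proof}[Proof of Theorem~\ref{dis}(2)]
Say that $g$ \emph{splits} two points if it maps one into $U_1$ and the other into $U_2$. In that case $J(g)$ cuts the pair, and \eqref{cut} is a converse. Not being split by any element of $G$ is a closed equivalence relation. It is transitive because every point can be mapped into $U_1\cup U_2$. Each Fatou component lies in one class.

If $A$ and $B$ lie in different classes, then part (1) applies. Otherwise, by hypothesis, they lie in different components of one class. By (T2) there is then a Jordan curve $\sigma$, disjoint from this class, which separates $\overline A$ from $\overline B$. Fix $z_0\in A$. By compactness there are $g_1,\dots,g_l\in G$ such that for each $\zeta\in\sigma$ some $J(g_j)$ cuts $\{z_0,\zeta\}$.

\emph{Step 1: The sets $K(g_j)$ are not totally ordered by inclusion.} Suppose they are. Let $K^+$ be the smallest one containing $A$, and let $K^-\subset K^+$ be the largest one missing $A$. (If there is none, put $K^+=\CC$ or $K^-=\emptyset$.) Then $\sigma$ is covered by the disjoint open sets $\CC\setminus K^+$ and $\Int K^-$, so it lies in one of them. Hence one of the connected sets $K^+$ and $\CC\setminus K^-$ misses $\sigma$. But both contain $A\cup B$, since $A$ and $B$ lie in one class. This is a contradiction.

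So neither of $K(g),K(g')$ contains the other, for some $g,g'\in G$. These sets have interior points, so they are the closures of their interiors. Choose $z\in\Int K(g)\setminus K(g')$ and $z'\in\Int K(g')\setminus K(g)$.

By \eqref{cut} and compactness, we can choose $h_1,\dots,h_m$ among $\beta$ and the maps $\beta h$, $h\in G$, with the following properties. Condition \eqref{setup} holds with $k=2$, and $h_1=\beta$. Every point of $\sigma$ is split from $z_0$ by some $h_j$. One $h_j$ maps $(z,z')$ into $U_1\times U_2$, and another maps it into $U_2\times U_1$.

We now use the notation of Section~\ref{pf-main}. Every collar has the same function $T=T_{\{2\}}$, and hence the same relation $\sim$. The curve $\sigma$ misses the $\sim$-class containing $\overline A$. So by Proposition~\ref{caseII} it remains to find a collar with an interval of levels free of rings.

\emph{Step 2: An interval free of rings.} For $p=1,2$ let $O_p=\bigcup_nw_n^{-1}(U_p)$, a random open set containing $U_p$. The set $O_2$ is connected, because the $w_n$ are polynomials and $\infty\in U_2$. Almost surely $\xi_{n+1}=\beta$ for infinitely many $n$, and then $O_1$ is the union of the sets $w_n^{-1}(\Delta)$ over these $n$. These sets contain $U_1$, and they are connected because $\Delta$ contains all finite critical values. So $O_1$ is almost surely connected.

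For $\zeta\in\CC$ let $E_\zeta$ be the event $\{\zeta\in O_2\}$. It has probability $T(\zeta)$, and off this event $\zeta\in O_1$ almost surely. Both $E_z\setminus E_{z'}$ and $E_{z'}\setminus E_z$ have positive probability. By symmetry we may assume that $T(z)\le T(z')$. Put $\delta=\Prob(E_z\setminus E_{z'})>0$.

Let $C$ be an inert continuum separating $U_1$ from $U_2$, let $c\in C$, and put $t=T(c)$. Let $D_p$ be the component of $\CC\setminus C$ containing $U_p$. Being inert, $C$ never meets both $O_1$ and $O_2$. So almost surely $O_1\subset D_1$ on $E_c$, and $O_2\subset D_2$ off $E_c$. Up to null sets it follows that $E_c\subset E_\zeta$ if $\zeta\notin D_1$, and that $E_\zeta\subset E_c$ if $\zeta\notin D_2$. One of these applies to each $\zeta$. If $t>T(z')$, we conclude that $E_z\cup E_{z'}\subset E_c$, and so $t\ge T(z')+\delta$. Thus no collar has a ring at a level in the interval
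\[
\mathcal I=(T(z'),T(z')+\delta)\subset[0,1].
\]

Repeated use of $(*)$ gives Jordan curves $\gamma_0,\gamma_1,\dots$ in $T^{-1}(\mathcal I)\setminus\Pi$, all surrounding $U_1$, such that $\gamma_{i+1}$ lies inside $\gamma_i$ and $\max_{\gamma_{i+1}}T<\min_{\gamma_i}T$. For some $i$ the annulus between $\gamma_{i+1}$ and $\gamma_i$ misses the finite set $P_0$. It is a collar with $(t_-,t_+)\subset\mathcal I$, as required.
\end{proof}

\noindent\textbf{Open Question:} Let $G$ be a rational semigroup with $\Jk(G)=\emptyset$. Say that two points synchronize if every image of the pair under $G$ can be mapped by $G$ into a single Fatou component. Are two Fatou components separated by a Cantor family of quasicircles in $J(G)$ whenever no continuum of mutually synchronizing points contains both? Theorem~\ref{dis}(2) says yes for $G\in\G_{dis}$. In general it seems necessary to turn a corner between two crossing families of the kind in Proposition~\ref{caseI}, and we have not been able to rule out cusps there.
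\medskip

\noindent\textbf{Open Question:} Can the family in Theorem~\ref{main} always be chosen as the image of a Cantor set of concentric circles under one quasiconformal map? Our proof gives this in Proposition~\ref{caseI} and in Theorem~\ref{dis}(1), but not in Proposition~\ref{caseII}.

\end{document}
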